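\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vm}{V_{\min}}
\newcommand{\VM}{V_{\max}}
\newcommand{\step}[1]{\par\noindent\textbf{(Step #1)}}

\title{Sharp Stability and Identifiability of the Inflow in the Generalized Bathtub Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
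We study the recovery of the inflow in the generalized bathtub model of network trip flows from the density of exiting trips. Huang, Jin and Zhou proved Lipschitz stability for a constant nonlocal kernel and $C^2$ data, when the inflow distribution is positive at zero distance. First, we treat any bounded kernel and data of bounded variation, with jumps that may move in time. If the speed stays positive and the distribution is uniformly regular at zero distance, the map from the cumulative inflow to the observation is a bijection of $\BV$, and it is bi-Lipschitz in $L^1$ on bounded sets. Next, we find the optimal stability of the inflow rate for distributions with fixed jumps. It is Lipschitz in $L^1$ and H\"older with exponent $1/q$ in $L^q$, and it fails in $L^\infty$. Finally, we examine the positivity hypothesis. For Lipschitz distributions it is necessary for uniqueness. For distributions that behave like $x^\alpha$ at zero distance, uniqueness holds exactly when $\alpha<1$.
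\end{abstract}

\section{Introduction}

Bathtub models describe the trips in a congested road network without resolving its geometry. All vehicles move at one speed, which is determined by the load on the network. The idea is due to Vickrey \cite{Vickrey}, and W.-L. Jin \cite{Jin} extended it to arbitrary distributions of trip distances. We consider the resulting \emph{generalized bathtub model} in the form used in \cite{HJZ}:
\begin{equation}\label{eq:model}
\partial_tk-V\Big(\int_0^\infty k(t,y)w(y)\dd y\Big)\partial_xk=f(t)\phi(t,x),\qquad k(0,x)=\bar k(x).
\end{equation}
The unknown $k(t,x)$ is the density of trips that have distance $x\ge0$ left to travel. New trips start at the rate $f$, and their lengths have the distribution $\phi(t,\cdot)$. The velocity function $V$ acts on an average of $k$ against the kernel $w$. The inverse source problem is to find $f$ on $(0,T)$ from the observation $g(t)=k(t,0)$, when $V,w,\bar k,\phi$ are known.

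The starting point of this work is the theorem of Huang, B. Jin and Zhou \cite[section 3.2]{HJZ}. Suppose that $w=L^{-1}\one_{[0,L]}$, that $\bar k$ and $\phi$ are $C^2$ and vanish for $x>L$, and that $\phi(t,0)>0$. Then Lipschitz data determine a unique bounded $f$, and, with $\delta(t)=\int_0^\infty k(t,x)\dd x$,
\begin{equation}\label{eq:old}
\|\delta-\tilde\delta\|_{L^\infty}\le C\|g-\tilde g\|_{L^\infty},\qquad
\|f-\tilde f\|_{L^\infty}\le C\|g-\tilde g\|_{W^{1,\infty}}.
\end{equation}
For the uniform distribution on $[0,L]$ they also obtain existence and stability for $\delta$. They leave open the stability of $f$ in that case, as well as the treatment of other discontinuous distributions \cite[section 3.3]{HJZ}. Their hypotheses exclude histograms, the time-dependent uniform distributions used in \cite{JM}, and all distributions that vanish at $x=0$.

We make three contributions. First, we prove that the inverse problem is well posed for a general kernel and for data of bounded variation (Theorem \ref{thm:main}). With $F$ the cumulative inflow, the estimate is two-sided:
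\[
C^{-1}\|g-\tilde g\|_{L^1}\le\|F-\tilde F\|_{L^1}\le C\|g-\tilde g\|_{L^1}.
\]
Examples show that our conditions on the speed, on the time dependence of $\phi$, and on its variation near $x=0$ cannot be dropped.

Second, we answer the question on the stability of $f$ (Theorem \ref{thm:rates} and Proposition \ref{prop:sharp}). The second estimate in \eqref{eq:old} is false for the uniform distribution, even at a constant inflow. Its $L^1$ analogue is true, and we find the optimal exponent in every $L^q$. Theorem \ref{thm:rates} contains \eqref{eq:old} as a special case.

Third, we ask whether $\phi(t,0)>0$ is needed at all. For constant $V>0$ and time-independent $\phi$, Titchmarsh's convolution theorem \cite{Titchmarsh} gives uniqueness as soon as $0$ lies in the support of $\phi$. We show that this fails in the nonlinear model, and that the threshold is vanishing of first order (Corollary \ref{cor:iff}). Roughly, if $\phi\sim x^\alpha$, a change in $f$ reaches the observation directly after $1+\alpha$ integrations, and through the speed after two. The direct effect dominates for $\alpha<1$, while for $\alpha\ge1$ the two effects can cancel exactly.

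We now describe the related work on which we draw. Solving nonlocal transport equations by a fixed point for the characteristics is standard \cite{CKW,KP,HJZ}, and the distance traveled is used as an independent variable in \cite{Jin,JM}. Linear Volterra equations with measure kernels are classical \cite{GLS,Schwabik}, and nonuniqueness caused by jumps of the kernel is studied in \cite{SS}. Lemma \ref{lem:shift} is a form of the transversality argument for discontinuous differential equations, cf.\ \cite{Bressan}. The proof of Theorem \ref{thm:cusp} uses the extremum principle for general fractional derivatives \cite{LY}. The proof of Theorem \ref{thm:nonunique} solves a linear functional equation by the usual summation along orbits \cite{Kuczma}. Two-sided Lipschitz estimates for spatial sources in linear transport equations are proved in \cite{GY} by Carleman estimates. We know of no result on the inverse problem for \eqref{eq:model} beyond those of \cite{HJZ}.

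Section \ref{sec:direct} treats the direct problem. Section \ref{sec:inverse} treats the inverse problem when $\phi(t,0)>0$, and section \ref{sec:vanish} the case in which $\phi(t,0)$ vanishes.

\section{Well-posedness of the direct problem}\label{sec:direct}

Fix $T>0$. Functions of bounded variation are taken to be right-continuous. The following assumption is in force throughout the paper.

\begin{assumption}\label{as:1}
{\rm(i)} The kernel $w\ge0$ is bounded and measurable; {\rm(ii)} $V$ is Lipschitz on $[0,\infty)$, with $\Vm=\inf V\ge0$ and $0<\VM=\sup V<\infty$; {\rm(iii)} $\bar k\ge0$ is integrable and of bounded variation; and {\rm(iv)} $\phi\ge0$ satisfies, for some $M$ and all $s,t\in[0,T]$,
\[
\|\phi(t,\cdot)\|_{L^1}+\TV(\phi(t,\cdot))\le M,\qquad \|\phi(t,\cdot)-\phi(s,\cdot)\|_{L^1}\le M|t-s|.
\]
\end{assumption}

Note that $\phi\le M$. Noisy data may correspond to an inflow that changes sign, so we set $V(\rho)=V(0)$ for $\rho<0$. We allow $f$ to lie in the space $\M$ of finite signed measures on $[0,T)$, and we write $F(t)=f([0,t])$. Likewise $H$ is the distribution function of $h\in\M$. The map $f\mapsto F$ is an isometry of $\M$ onto $\BV=\BV([0,T))$, normed by $|F(0)|+\TV(F)$. Unless stated otherwise, norms of functions of $t$ are taken on $(0,T)$, and $C$ depends only on $T,V,w,\bar k,\phi$.

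Let $X$ be the set of Lipschitz functions $\xi$ on $[0,T]$ with $\xi(0)=0$ and $\Vm\le\xi'\le\VM$. It is convex and compact in $C([0,T])$. The linear transport equation with speed $\xi'$ has the solution
\begin{equation}\label{eq:char}
k(t,x)=\bar k(x+\xi(t))+\int_{[0,t]}\phi(\tau,x+\xi(t)-\xi(\tau))\dd F(\tau).
\end{equation}
Its average against $w$ is
\begin{equation}\label{eq:m}
m[\xi,f](t)=\bar W(\xi(t))+\int_{[0,t]}W(\tau,\xi(t)-\xi(\tau))\dd F(\tau),
\end{equation}
where $\bar W(s)=\int_0^\infty\bar k(s+y)w(y)\dd y$ and $W(t,s)=\int_0^\infty\phi(t,s+y)w(y)\dd y$. By a \emph{solution} of \eqref{eq:model} we mean the function \eqref{eq:char} with $\xi'=v:=V(m[\xi,f])$ a.e. When comparing two pairs $(\xi,f)$ and $(\tilde\xi,\tilde f)$, we always write
\[
e=F-\tilde F,\qquad E(t)=\int_0^t|e(s)|\dd s,\qquad U(t)=\max_{[0,t]}|\xi-\tilde\xi|.
\]

\begin{lemma}\label{lem:direct}
For $\xi,\tilde\xi\in X$ and $f,\tilde f\in\M$,
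\begin{equation}\label{eq:mdiff}
|m[\xi,f]-m[\tilde\xi,\tilde f]|(t)\le C\big(|e(t)|+E(t)+U(t)\big).
\end{equation}
Each $f\in\M$ has a unique solution, and any two solutions satisfy
\begin{equation}\label{eq:direct}
U\le CE,\qquad |v-\tilde v|+|\delta-\tilde\delta|\le C(|e|+E).
\end{equation}
Here $C$ also depends on $\|\tilde f\|_\M$. The functions $m$ and $v$ are continuous if $f\in L^1$, and Lipschitz if $f\in L^\infty$.
\end{lemma}

\begin{proof}
By Assumption \ref{as:1} and the inequality $\|\psi(\cdot+s)-\psi\|_{L^1}\le s\,\TV(\psi)$, the functions $\bar W$ and $W$ are bounded and Lipschitz. This gives the last assertion, and also
\begin{equation}\label{eq:msplit}
(m[\xi,f]-m[\tilde\xi,\tilde f])(t)=\int_{[0,t]}W(\tau,\xi(t)-\xi(\tau))\dd e(\tau)+O(U(t)).
\end{equation}
An integration by parts yields \eqref{eq:mdiff}. For fixed $f$, the map $\xi\mapsto\int_0^\cdot V(m[\xi,f])$ sends $X$ into itself, and by \eqref{eq:mdiff} some power of it is a contraction. This proves existence and uniqueness. For two solutions, \eqref{eq:mdiff} and Gronwall's inequality give $U\le CE$, and then the bound on $v-\tilde v$. The bound on $\delta-\tilde\delta$ follows from \eqref{eq:mdiff} with $w$ replaced by $1$.
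\end{proof}

If $f\in L^1$ and each $\phi(t,\cdot)$ has integral one, integrating \eqref{eq:char} in $x$ gives the balance law
\begin{equation}\label{eq:mass}
\delta'(t)=f(t)-\xi'(t)k(t,0)\qquad\text{for every }\xi\in X.
\end{equation}

\section{Inverse problem of recovering the inflow}\label{sec:inverse}

\subsection{Reformulation as a fixed point problem}

Setting $x=0$ in \eqref{eq:char} gives
\begin{equation}\label{eq:obs}
g=\bar k(\xi)+K_\xi f,\qquad K_\xi f(t):=\int_{[0,t]}\phi(\tau,\xi(t)-\xi(\tau))\dd F(\tau).
\end{equation}
In \cite{HJZ}, $f$ is eliminated by means of \eqref{eq:mass}, which requires the speed to be a function of $\delta$. We take $\xi$ as the unknown instead. Given $g$ and $\xi\in X$, we solve the linear equation \eqref{eq:obs} for $f=f_\xi$ and set
\[
\Gamma\xi(t)=\int_0^tV(m[\xi,f_\xi](s))\dd s .
\]
The fixed points of $\Gamma:X\to X$ correspond to the solutions of the inverse problem. Any two triples $(g,\xi,f)$ and $(\tilde g,\tilde\xi,\tilde f)$ that satisfy \eqref{eq:obs} are related by
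\begin{equation}\label{eq:key}
K_\xi(f-\tilde f)=g-\tilde g-R,\qquad R:=\bar k(\xi)-\bar k(\tilde\xi)+(K_\xi-K_{\tilde\xi})\tilde f.
\end{equation}

\begin{assumption}\label{as:2}
{\rm(i)} $\Vm>0$; {\rm(ii)} $\phi(t,0)\ge\phi_{\min}>0$; and {\rm(iii)} there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for all $r>0$ and $s,t\in[0,T]$,
\[
\TV(\phi(t,\cdot);[0,r])\le\omega(r),\qquad\int_0^r|\phi(t,x)-\phi(s,x)|\dd x\le\omega(r)|t-s|.
\]
\end{assumption}

Condition (iii) concerns only the behavior near $x=0$. It is automatic if $\phi$ is independent of $t$, or Lipschitz near $x=0$. In particular it holds for $\phi=\ell(t)^{-1}\one_{[0,\ell(t))}$ with any positive Lipschitz $\ell$, even when the jump moves along a characteristic.

\begin{lemma}\label{lem:linear}
Let Assumption \ref{as:2} hold. Then, uniformly in $\xi\in X$:
\begin{itemize}
\item[{\rm(i)}] $K_\xi$ is a bijection of $\M$ onto $\BV$, and $\|h\|_\M\le C\|K_\xi h\|_{\BV}$;
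\item[{\rm(ii)}] $C^{-1}\|H\|_{L^1(0,t_1)}\le\|K_\xi h\|_{L^1(0,t_1)}\le C\|H\|_{L^1(0,t_1)}$ for all $h\in\M$ and $t_1\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta(\lambda)=\inf_{r>0}\{\omega(2r)+Me^{-\lambda r/\VM}\}$, which tends to $0$ as $\lambda\to\infty$.

(i) For fixed $\tau$, the function $t\mapsto\phi(\tau,\xi(t)-\xi(\tau))-\phi(\tau,0)$ is the distribution function of a signed measure $\kappa_\tau$ on $(\tau,T)$. Since $\xi(t)-\xi(\tau)\le\VM(t-\tau)$, we have $\int e^{-\lambda(t-\tau)}\dd|\kappa_\tau|(t)\le\beta(\lambda)$. By Fubini's theorem, $K_\xi h$ is the distribution function of
\[
\phi(\cdot,0)h+\int\kappa_\tau\dd H(\tau).
\]
With respect to the norm $\int e^{-\lambda t}\dd|h|(t)$, the second term is an operator of norm at most $\beta(\lambda)$. Choose $\lambda$ with $\beta(\lambda)\le\phi_{\min}/2$ and invert by a Neumann series.

(ii) Let $\phi^\varepsilon(t,x)=\varepsilon^{-1}\int_0^\varepsilon\phi(t,x+y)\dd y$. This function is Lipschitz in $(t,x)$ and converges to $\phi$ boundedly at every point. For a.e.\ $\tau$, the integrals of $|\partial_t\phi^\varepsilon(\tau,\cdot)|$ and $|\partial_x\phi^\varepsilon(\tau,\cdot)|$ over $(0,r)$ are at most $\omega(r+\varepsilon)$, and their integrals over $(0,\infty)$ are at most $M$. For $\partial_t\phi^\varepsilon$ this follows from Fatou's lemma applied to difference quotients.

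Let $K^\varepsilon_\xi$ be the operator with kernel $\phi^\varepsilon$. The map $(t,\tau)\mapsto(\tau,\xi(t)-\xi(\tau))$ is bi-Lipschitz, so the chain rule applies a.e. Hence, for a.e.\ $t$,
\[
K^\varepsilon_\xi h(t)-\phi^\varepsilon(t,0)H(t)=-\int_0^tH(\tau)\big(\partial_t\phi^\varepsilon-\xi'(\tau)\partial_x\phi^\varepsilon\big)(\tau,\xi(t)-\xi(\tau))\dd\tau .
\]
Write $\|H\|_\lambda=\int_0^{t_1}e^{-\lambda t}|H(t)|\dd t$. We integrate first in $t$ and substitute $x=\xi(t)-\xi(\tau)$, so that $\mathrm{d}t\le\mathrm{d}x/\Vm$ and $t-\tau\ge x/\VM$. For $\varepsilon\le r$, the right-hand side then has norm at most
\[
\frac{1+\VM}{\Vm}\big(\omega(2r)+Me^{-\lambda r/\VM}\big)\|H\|_\lambda .
\]
Letting $\varepsilon\to0$ and taking $\lambda$ large, we obtain $\|K_\xi h-\phi(\cdot,0)H\|_\lambda\le\frac12\phi_{\min}\|H\|_\lambda$. Both inequalities follow.
\end{proof}

The next lemma replaces the derivatives of $\bar k$ and $\phi$ in the estimate of $R$.

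\begin{lemma}\label{lem:shift}
Let $\psi$ be of bounded variation. Let $a,\tilde a$ be continuous functions on $[t_0,T]$ with values in the domain of $\psi$, whose difference quotients are at least $c>0$. Let $\sigma(x)\in[t_0,T]\cup\{\infty\}$ be the first time at which $\max(a,\tilde a)\ge x$. Then
\[
\int_{t_0}^t|\psi(a(s))-\psi(\tilde a(s))|\dd s\le\frac1c\int_{\{x:\,\sigma(x)<t\}}|a-\tilde a|(\sigma(x))\dd|D\psi|(x).
\]
\end{lemma}

\begin{proof}
The integrand on the left is at most the $|D\psi|$-measure of the set of $x$ with $\min(a,\tilde a)(s)<x\le\max(a,\tilde a)(s)$. For fixed $x$, this condition forces $s\ge\sigma(x)$ and
\[
x>\min(a,\tilde a)(s)\ge x-|a-\tilde a|(\sigma(x))+c\,(s-\sigma(x)).
\]
So the admissible $s\le t$ form a set of measure at most $|a-\tilde a|(\sigma(x))/c$, and a null set unless $\sigma(x)<t$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Well-posedness of the inverse problem}

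The following is our main well-posedness result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:1} and \ref{as:2} hold. Then every $g\in\BV$ is the observation of exactly one $f\in\M$, and $\|f\|_\M\le C(1+\|g\|_{\BV})$. Moreover, for all $g,\tilde g\in\BV$,
\begin{gather}
C^{-1}\|g-\tilde g\|_{L^1}\le\|F-\tilde F\|_{L^1}\le C\|g-\tilde g\|_{L^1},\label{eq:main}\\
\|\delta-\tilde\delta\|_{L^1}+\|v-\tilde v\|_{L^1}\le C\|g-\tilde g\|_{L^1}.\label{eq:main2}
\end{gather}
The constant in \eqref{eq:main}--\eqref{eq:main2} also depends on $\|\tilde g\|_{\BV}$, but not on $g$.
\end{theorem}

\begin{proof}
The proof has three steps. Since $\|\bar k(\xi)\|_{\BV}\le C$, Lemma \ref{lem:linear}(i) shows that $f_\xi$ is well defined and $\|f_\xi\|_\M\le C(1+\|g\|_{\BV})$ for all $\xi\in X$.

\step{1} We estimate $R$ for arbitrary $\xi,\tilde\xi\in X$. Apply Lemma \ref{lem:shift} to $\bar k$ and the functions $\xi,\tilde\xi$, and let $\bar\nu$ be the image of $|D\bar k|$ under the corresponding map $\sigma$. For each $\tau$, apply it also to $\phi(\tau,\cdot)$ and the functions $\xi-\xi(\tau)$ and $\tilde\xi-\tilde\xi(\tau)$, which differ by at most $2U$. Let $\nu_\tau$ be the image of $|D\phi(\tau,\cdot)|$; its distribution function is Borel in $\tau$. With $\nu=\bar\nu+\int\nu_\tau\dd|\tilde f|(\tau)$, we get
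\begin{equation}\label{eq:R}
\|R\|_{L^1(0,t)}\le\frac2{\Vm}\int_{[0,t)}U\dd\nu,\qquad\nu([0,T))\le\TV(\bar k)+M\|\tilde f\|_\M .
\end{equation}

\step{2} We prove stability and uniqueness. For two solutions, \eqref{eq:key}, Lemma \ref{lem:linear}(ii), \eqref{eq:R} and \eqref{eq:direct} give
\[
E(t)\le C\|g-\tilde g\|_{L^1}+C\int_{[0,t)}E\dd\nu .
\]
The measure $\nu$ may have large atoms, but the interval of integration excludes $t$. We can therefore iterate, using $\nu^{\otimes n}\{s_1<\dots<s_n<T\}\le\nu([0,T))^n/n!$, to find
\[
E(T)\le Ce^{C\nu([0,T))}\|g-\tilde g\|_{L^1}.
\]
Conversely, the same four facts give $\|g-\tilde g\|_{L^1}\le CE(T)+CU(T)\le CE(T)$. This proves \eqref{eq:main} and uniqueness, and \eqref{eq:main2} follows from \eqref{eq:direct}.

\step{3} We prove existence. Fix $g$, and let $f=f_\xi$ and $\tilde f=f_{\tilde\xi}$. Then \eqref{eq:key} reads $K_\xi(f-\tilde f)=-R$, so that $E(T)\le CU(T)$ by Lemma \ref{lem:linear}(ii) and \eqref{eq:R}. By \eqref{eq:mdiff}, $\|\Gamma\xi-\Gamma\tilde\xi\|_{L^\infty}\le CU(T)$. Thus $\Gamma$ is a continuous map of the compact convex set $X$ into itself, and Schauder's theorem provides a fixed point.
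\end{proof}

A solution whose speed is at least $c>0$ remains a solution when $V$ is replaced by $\max(V,c)$. The estimates therefore apply to velocity functions such as $(1-\rho)_+$ away from gridlock. Uniqueness persists through gridlock.

\begin{corollary}\label{cor:grid}
Let Assumption \ref{as:2}{\rm(ii)--(iii)} hold, and let $V$ be nonincreasing, with $\Vm=0$ allowed. Then two nonnegative inflows in $L^1$ with the same observation coincide.
\end{corollary}

\begin{proof}
Let $t_0$ be the first zero of the continuous function $\min(v,\tilde v)$, or $T$ if there is none. By Theorem \ref{thm:main} on shorter intervals, $f=\tilde f$ on $(0,t_0)$. If $t_0<T$, it follows that $v(t_0)=\tilde v(t_0)=0$. Freezing $\xi$ from time $t_0$ on makes $m$ nondecreasing, so $V(m)$ stays zero. By Lemma \ref{lem:direct} the frozen curve is the true one, for both inflows. Hence $g'=\phi(\cdot,0)f$ and $\tilde g'=\phi(\cdot,0)\tilde f$ on $(t_0,T)$, and the claim follows.
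\end{proof}

\begin{remark}\label{rem:needed}
None of the following three hypotheses can be dropped from Theorem \ref{thm:main}.

(a) \emph{Positive speed.} Let $w=\phi=\one_{[0,1)}$, $\bar k=(1-\sqrt x)_+$ and $V(\rho)=\min(|\rho-\frac13|,1)$. The inflow $f=0$ gives $\xi=0$ and $g=1$. The inflow with $\tilde F=1-e^{-t/2}$ gives $\tilde\xi=\tilde F^2$, $\tilde\delta=\frac13+\tilde F-\tilde F^2$, and again $\tilde g=1$.

(b) \emph{Lipschitz dependence on time.} Let $V=1$, $\bar k=0$ and $\phi=\ell(t)^{-1}\one_{[0,\ell(t))}$ with $\ell>T$ bounded and Borel. Compare point masses of size $\ell(s)$ at time $s$ and of size $\ell(t)$ at time $t>s$. Then $\|g-\tilde g\|_{L^1}=t-s$, while $\|F-\tilde F\|_{L^1}\ge(T-t)|\ell(t)-\ell(s)|$. So \eqref{eq:main} forces $\ell$ to be locally Lipschitz on $[0,T)$.

(c) \emph{Assumption \ref{as:2}}(iii). Let $T=1$, $V=1$, $\bar k=0$ and $\phi(t,\cdot)=\one_{[0,t)}+5\cdot\one_{[t,1)}$. Then $g(t)=F(t)+4F(t/2)$ for $f\in L^1$. This does not change when the Lipschitz function $t^2\cos(\pi\log_2t)$ is added to $F$. Examples of this type are well known, cf.\ \cite{SS}.
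\end{remark}

\subsection{Stability of the inflow rates}

We turn to bounded inflows and to estimates for $f$ itself. Here the jumps of $\phi$ must stay at fixed distances.

\begin{assumption}\label{as:3}
{\rm(i)} $\bar k$ is Lipschitz and $\phi(t,0)\ge\phi_{\min}>0$; {\rm(ii)} for $x\le\VM T$, $\phi$ is Lipschitz in $t$, uniformly in $x$, and
\begin{equation}\label{eq:theta}
\phi(t,x)=\phi(t,0)+\int_{(0,x]}\theta(t,y)\dd\mu(y),
\end{equation}
with a finite positive measure $\mu$ on $(0,\VM T]$ and a bounded Borel function $\theta$; and {\rm(iii)} either $\Vm>0$, or $\mu$ is Lebesgue measure.
\end{assumption}

Condition (ii) covers all Lipschitz $\phi$, all time-independent $\phi$, and finite mixtures of these with Lipschitz weights. When $\Vm>0$, Assumption \ref{as:3} implies Assumption \ref{as:2}.

\begin{lemma}\label{lem:sup}
Let Assumption \ref{as:3} hold. Then, uniformly in $\xi,\tilde\xi\in X$ and for $h\in L^\infty$:
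\begin{itemize}
\item[{\rm(i)}] $K_\xi$ is a bijection of $L^\infty$ onto the Lipschitz functions that vanish at $0$, and $\|h\|_{L^q}\le C\|(K_\xi h)'\|_{L^q}$ for $1\le q\le\infty$;
\item[{\rm(ii)}] $\|H\|_{L^\infty(0,t_1)}\le C\|K_\xi h\|_{L^\infty(0,t_1)}$ for $t_1\le T$;
\item[{\rm(iii)}] $|K_\xi h-K_{\tilde\xi}h|(t)\le C\|h\|_{L^\infty}U(t)$. This part does not use the positivity of $\phi(t,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we show that $(K_\xi h)'=\phi(\cdot,0)h+D_\xi h$, where the operator norm of $D_\xi$ with respect to $\|e^{-\lambda t}h\|_{L^q}$ tends to $0$ as $\lambda\to\infty$, uniformly in $q$ and $\xi$. A Neumann series then proves (i).

If $\mu$ is Lebesgue measure, then $\phi$ is Lipschitz, and (iii) is immediate. Moreover $D_\xi h(t)=\int_0^th(\tau)\,\partial_t[\phi(\tau,\xi(t)-\xi(\tau))]\dd\tau$ has weighted norm at most $C/\lambda$.

Let now $\Vm>0$. For $t<0$ we set $h(t)=0$, and we continue every $\xi\in X$ linearly with slope $V(\bar W(0))$. Define
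\[
\tau_x(t)=\xi^{-1}(\xi(t)-x),\qquad\text{so that}\qquad\tau_x'=\frac{\xi'}{\xi'(\tau_x)},\qquad\tau_x(t)\le t-\frac x{\VM}.
\]
By \eqref{eq:theta} and Fubini's theorem,
\begin{align}
K_\xi h(t)&=\int_0^t\phi(\tau,0)h(\tau)\dd\tau+\int\!\!\int_{-\infty}^{\tau_x(t)}h(\tau)\theta(\tau,x)\dd\tau\dd\mu(x),\label{eq:Krep}\\
D_\xi h&=\int h(\tau_x)\,\theta(\tau_x,x)\,\tau_x'\dd\mu(x).\label{eq:D}
\end{align}
By Minkowski's inequality, $D_\xi$ has weighted norm at most $C\int e^{-\lambda x/\VM}\dd\mu(x)$, which tends to $0$. Furthermore,
\begin{equation}\label{eq:tau}
\Vm|\tau_x-\tilde\tau_x|\le|\tilde\xi(\tau_x)-\tilde\xi(\tilde\tau_x)|=|(\tilde\xi-\xi)(\tau_x)+\xi-\tilde\xi|\le2U,
\end{equation}
and (iii) follows from \eqref{eq:Krep}.

For (ii), in either case, put $\psi_t(\tau)=\phi(\tau,\xi(t)-\xi(\tau))$. Its variation on $[0,t]$ is at most $C$. Its variation on $[t-r,t]\cap[0,t]$ is at most $Cr+C\mu((0,\VM r])$, which tends to $0$ with $r$. Integration by parts gives $K_\xi h(t)=\phi(t,0)H(t)-\int_0^tH\dd\psi_t$. If we choose $r$ small and then $\lambda$ large, the last integral is at most $\frac12\phi_{\min}e^{\lambda t}\sup_{s\le t}e^{-\lambda s}|H(s)|$. This proves (ii).
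\end{proof}

\begin{theorem}\label{thm:rates}
Let Assumptions \ref{as:1} and \ref{as:3} hold. Then $f\mapsto g$ is a bijection of $L^\infty$ onto $\{g\in W^{1,\infty}:g(0)=\bar k(0)\}$, and
\begin{equation}\label{eq:sup}
\|F-\tilde F\|_{L^\infty}+\|\delta-\tilde\delta\|_{L^\infty}\le C\|g-\tilde g\|_{L^\infty}.
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[{\rm(i)}] If $\bar k'$ is Lipschitz, and $\partial_x\phi$ is bounded and Lipschitz in $x$ uniformly in $t$, then
\begin{equation}\label{eq:fsup}
\|f-\tilde f\|_{L^\infty}\le C\|g-\tilde g\|_{W^{1,\infty}}.
\end{equation}
\item[{\rm(ii)}] Suppose that $\Vm>0$, that $\theta$ is Lipschitz in $t$ uniformly in $y$, and that $\bar k'$ and $\tilde f$ have bounded variation. Then
\begin{equation}\label{eq:fq}
\|f-\tilde f\|_{L^q}\le C\big(\|g'-\tilde g'\|_{L^q}+\|g-\tilde g\|_{L^1}^{1/q}\big),\qquad1\le q<\infty.
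\end{equation}
In particular, $\|f-\tilde f\|_{L^1}\le C\|g-\tilde g\|_{W^{1,1}}$.
\item[{\rm(iii)}] If, in addition to the hypotheses of {\rm(ii)}, $\bar k'$ and $\tilde f$ are Lipschitz and $\tilde f(0)=0$, then \eqref{eq:fsup} holds.
\end{itemize}
The constants do not depend on $f$. They depend on $\|\tilde f\|_{L^\infty}$, and also on $\TV(\tilde f)$ in {\rm(ii)} and on $\|\tilde f'\|_{L^\infty}$ in {\rm(iii)}.
\end{theorem}

\begin{proof}
We again argue in three steps.

\step{1} We prove the bijection and \eqref{eq:sup}. By Lemma \ref{lem:sup}(i), the observation of a bounded inflow is Lipschitz with $g(0)=\bar k(0)$. Conversely, for such a $g$, $f_\xi$ is well defined and $\|f_\xi\|_{L^\infty}\le C(1+\|g'\|_{L^\infty})$ for all $\xi\in X$. Lemma \ref{lem:sup}(iii) gives $|R|\le CU$, so by \eqref{eq:key} and Lemma \ref{lem:sup}(ii),
\begin{equation}\label{eq:esup}
\|e\|_{L^\infty(0,t)}\le C\|g-\tilde g\|_{L^\infty}+CU(t).
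\end{equation}
For $g=\tilde g$, this and \eqref{eq:mdiff} yield $|\Gamma\xi-\Gamma\tilde\xi|(t)\le C\int_0^tU$. Hence a power of $\Gamma$ is a contraction, and $\Gamma$ has a unique fixed point. For two solutions we insert $U\le CE$ in \eqref{eq:esup}. Gronwall's inequality and \eqref{eq:direct} then give \eqref{eq:sup}, together with $\|v-\tilde v\|_{L^\infty}+U(T)\le C\|g-\tilde g\|_{L^\infty}$.

\step{2} We reduce the remaining claims to bounds on $R'$. By \eqref{eq:key} and Lemma \ref{lem:sup}(i),
\begin{equation}\label{eq:fR}
\|f-\tilde f\|_{L^q}\le C\|g'-\tilde g'\|_{L^q}+C\|R'\|_{L^q},\qquad R'=v\bar k'(\xi)-\tilde v\bar k'(\tilde\xi)+(D_\xi-D_{\tilde\xi})\tilde f.
\end{equation}
In case (i) we have $D_\xi\tilde f(t)=v(t)\int_0^t\tilde f(\tau)\partial_x\phi(\tau,\xi(t)-\xi(\tau))\dd\tau$. Therefore $\|R'\|_{L^\infty}\le C(\|v-\tilde v\|_{L^\infty}+U(T))$, and \eqref{eq:fsup} follows from Step 1.

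\step{3} We treat (ii) and (iii), with $j=1$ in case (ii) and $j=\infty$ in case (iii). The continued speeds $v$ and $\tilde v$ agree for $t\le0$, and $\tilde v$ is Lipschitz on $(-\infty,T)$. The formula for $\tau_x'$ and \eqref{eq:tau} thus give
\[
\|\tau_x'-\tilde\tau_x'\|_{L^j}\le C\big(\|v-\tilde v\|_{L^j}+U(T)\big).
\]
The functions $\psi_x=\tilde f\,\theta(\cdot,x)$, continued by zero for $t<0$, have uniformly bounded variation in case (ii) and are uniformly Lipschitz in case (iii). By \eqref{eq:tau}, and by Lemma \ref{lem:shift} when $j=1$,
\[
\|\psi_x(\tau_x)-\psi_x(\tilde\tau_x)\|_{L^j}+\|\bar k'(\xi)-\bar k'(\tilde\xi)\|_{L^j}\le CU(T).
\]
Inserting these bounds in \eqref{eq:D} and \eqref{eq:fR}, and using Theorem \ref{thm:main} or Step 1, we get
\[
\|R'\|_{L^j}\le C\big(\|v-\tilde v\|_{L^j}+U(T)\big)\le C\|g-\tilde g\|_{L^j}.
\]
This proves (iii). In case (ii) we also have $\|R'\|_{L^\infty}\le C$, so $\|R'\|_{L^q}\le C\|g-\tilde g\|_{L^1}^{1/q}$, and \eqref{eq:fq} follows.
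\end{proof}

\begin{remark}
The hypotheses of \cite{HJZ} imply those of \eqref{eq:sup} and (i), with $\mu$ equal to Lebesgue measure. In that case the proof uses $\tilde f$ only through $\|\tilde f\|_{L^1}$. For $\tilde f\ge0$ this norm is at most $C(1+\|\tilde g\|_{L^\infty})$, by Lemma \ref{lem:sup}(ii). So we recover \eqref{eq:old}, with constants that depend on the observations only through $\|\tilde g\|_{L^\infty}$.
\end{remark}

The exponent $1/q$ in \eqref{eq:fq} is optimal, and the condition $\tilde f(0)=0$ in (iii) cannot be omitted. Up to scaling and the choice of $T$, the following example with $a=0.15$ is the first numerical test in \cite{HJZ}.

\begin{proposition}\label{prop:sharp}
Let $w=\phi=\one_{[0,1)}$, $\bar k=0$, $V(\rho)=\max(1-\rho,\frac12)$ and $\tilde f\equiv a\in(0,\frac14)$. There is $T>0$ such that, for all small $\varepsilon>0$, the inflow $f_\varepsilon$ with observation $(1+\varepsilon)\tilde g$ is positive and
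\[
\|f_\varepsilon-\tilde f\|_{L^q}\ge\frac a4\Big(\frac{a\varepsilon}3\Big)^{1/q},\qquad1\le q\le\infty .
\]
In particular, the inverse map is discontinuous from $W^{1,\infty}$ to $L^\infty$.
\end{proposition}

\begin{proof}
For any bounded inflow, \eqref{eq:D} gives
\begin{equation}\label{eq:unif}
g'=f-f(\tau_1)\,v/v(\tau_1),\qquad\tau_1(t)\le t-1,
\end{equation}
and the last term of the equation vanishes as long as $\xi<1$. Consider a constant inflow $b\le\frac14$. For $t\le2$ we have $0\le\delta\le bt\le\frac12$, so $\xi$ reaches $1$ at a time $t_b\in[1,2)$. Before that time $g=bt$, and \eqref{eq:mass} gives
\[
\delta(t)=\delta_b(t):=b\int_0^t(1-s)e^{b(t^2-s^2)/2}\dd s .
\]
Both $\delta_b/b$ and $\partial_b\delta_b$ have the form $\int_0^t(1-s)\chi(s)\dd s$, with $\chi$ decreasing and $\chi(t)=1$. An integration by parts shows that both are at least $t-t^2/2$ for $t\le2$. In particular $t_b$ increases with $b$.

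By \eqref{eq:unif}, $\tilde g'=a$ on $(0,t_a)$ and $\tilde g'(t_a+)=a\delta_a(t_a)\in(0,a/2]$. Choose $T>t_a$ such that $0<\tilde g'\le2a/3$ on $(t_a,T)$. Then $f_\varepsilon>0$, by \eqref{eq:unif} and induction over unit time intervals. By uniqueness, $f_\varepsilon=b:=(1+\varepsilon)a$ on $(0,t_a)$. Hence
\[
1-\xi_\varepsilon(t_a)=\int_0^{t_a}(\delta_b-\delta_a)\dd t\ge a\varepsilon\int_0^1\Big(t-\frac{t^2}2\Big)\dd t=\frac{a\varepsilon}3 .
\]
Since the speed is at most $1$, we have $\xi_\varepsilon<1$ on $(t_a,t_a+a\varepsilon/3)$. On this interval $f_\varepsilon=(1+\varepsilon)\tilde g'\le3a/4$ when $\varepsilon$ is small, which proves the claim.
\end{proof}

\section{Inflow distributions that vanish at zero distance}\label{sec:vanish}

\subsection{Uniqueness and H\"older stability}

We consider distributions of the following form. They include the gamma densities $cx^\alpha e^{-x/\ell(t)}$ with $0<\alpha\le1$, a positive scale $\ell\in C^2$, and normalizing factor $c=c(t)$.

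\begin{assumption}\label{as:4}
We have $\phi(t,x)=\gamma(t,x)p(x)$, where {\rm(i)} $p\ge0$ is continuous and concave on $[0,\infty)$, with $p(0)=0$; and {\rm(ii)} $\gamma\ge0$ is $C^2$, $\gamma(t,0)>0$ on $[0,T]$, and $\gamma$ and its derivatives up to order two are bounded by $C(1+x)^{-3}$.
\end{assumption}

\begin{theorem}\label{thm:cusp}
Let Assumptions \ref{as:1} and \ref{as:4} hold, with $p(x)/x\to\infty$ as $x\to0$. Suppose that $\Vm>0$ and that $\bar k$ and $V'$ are Lipschitz on $[0,\infty)$. Then any two bounded nonnegative inflows satisfy
\[
\|F-\tilde F\|_{L^\infty}\le C\|g-\tilde g\|_{L^\infty}^{1/2},
\]
where $C$ also depends on $\|f\|_{L^\infty}$ and $\|\tilde f\|_{L^\infty}$. If $p(x)=x^\alpha$ with $0<\alpha<1$, the exponent $1/2$ can be replaced by $1/(1+\alpha)$, and this exponent is optimal.
\end{theorem}

\begin{proof}
Put $\varepsilon=\|g-\tilde g\|_{L^\infty}$. We use $z=\xi(t)\in[0,Z]$, $Z=\xi(T)$, as the independent variable. The inverse $\eta=\xi^{-1}$ has a Lipschitz derivative, by Lemma \ref{lem:direct}. Set
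\[
h=(f-\tilde f)(\eta)\,\eta',\qquad H=e(\eta),\qquad G(z)=\int_0^zH,\qquad G^*(z)=\max_{[0,z]}|G|.
\]
We continue $h,H,G$ by zero for $z<0$, so that $G''=h$. If $N$ is absolutely continuous on $[0,z]$ and $N(z)=0$, two integrations by parts give
\begin{equation}\label{eq:ibp}
\Big|\int_0^zNh\dd\zeta\Big|\le\big(\sup|N'|+\TV(N')\big)G^*(z).
\end{equation}
The rest of the proof has four steps.

\step{1} We show that $U(\eta(z))\le CG^*(z)$. We have $v-\tilde v=c\,(m-\tilde m)$, where $c=\int_0^1V'(\tilde m+s(m-\tilde m))\dd s$ is a Lipschitz function of $t$. Put $c_1=c(\eta)\eta'$ and $\mathcal W(\zeta,s)=W(\eta(\zeta),s)$. Integrating \eqref{eq:msplit} against $c$, we find
\[
(\xi-\tilde\xi)(\eta(z))=\int_0^zJh\dd\zeta+O\Big(\int_0^{\eta(z)}U\dd t\Big),\qquad J(\zeta)=\int_\zeta^zc_1(y)\mathcal W(\zeta,y-\zeta)\dd y .
\]
By Assumption \ref{as:4}, the functions $\partial_t^2\phi(t,\cdot)$ and $\partial_t\partial_x\phi(t,\cdot)$ are bounded in $L^1$. So $\mathcal W$ is $C^1$, and its first derivatives are bounded and Lipschitz in $\zeta$. Consequently
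\[
J'(\zeta)=-c_1(\zeta)\mathcal W(\zeta,0)+\int_0^{z-\zeta}c_1(\zeta+s)\,(\partial_\zeta\mathcal W-\partial_s\mathcal W)(\zeta,s)\dd s
\]
is bounded and Lipschitz, uniformly in $z$. Since $J(z)=0$, the claim follows from \eqref{eq:ibp} and Gronwall's inequality.

\step{2} We reduce the observation to a convolution. Write
\[
K_\xi(f-\tilde f)(\eta(z))=\gamma(\eta(z),0)\,(p*h)(z)+\int_0^zNh\dd\zeta,\qquad N(\zeta)=\chi(\zeta)p(z-\zeta),
\]
where $\chi(\zeta)=\gamma(\eta(\zeta),z-\zeta)-\gamma(\eta(z),0)$. The derivative $\chi'$ is bounded and Lipschitz, and $|\chi(\zeta)|\le C(z-\zeta)$. Let $\Pi=-\mathrm{d}p'$, a positive measure on $(0,\infty)$. Concavity gives $sp'(s)\le p(s)$ and $\int_{(0,z]}s\dd\Pi(s)\le p(z)$. Hence $N'=\chi'p(z-\cdot)-\chi p'(z-\cdot)$ has uniformly bounded supremum and variation, and \eqref{eq:ibp} applies to $N$.

Next, \eqref{eq:theta} holds with $\mathrm{d}\mu=(1+p')\dd x$. So Lemma \ref{lem:sup}(iii) gives $|R|\le CU$. Combining this with \eqref{eq:key} and Step 1, we obtain
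\begin{equation}\label{eq:conv}
|(p*h)(z)|\le C_0\big(\varepsilon+G^*(z)\big),\qquad0\le z\le Z .
\end{equation}

\step{3} We show that $G^*(Z)\le C\varepsilon$. Since $p*h=p'*G'$ and $p'(s)=p'(\infty)+\Pi((s,\infty))$, Fubini's theorem gives
\[
(p*h)(z)=p'(\infty)G(z)+\int_0^\infty\big(G(z)-G(z-s)\big)\dd\Pi(s).
\]
Let $z_0$ maximize $e^{-\lambda z}|G(z)|$ on $[0,Z]$. Then $|G(z_0-s)|\le e^{-\lambda s}|G(z_0)|$ for $s\ge0$. Thus $G^*(z_0)=|G(z_0)|$ and
\[
|(p*h)(z_0)|\ge\Psi(\lambda)|G(z_0)|,\qquad\Psi(\lambda)=p'(\infty)+\int_0^\infty(1-e^{-\lambda s})\dd\Pi(s).
\]
By monotone convergence, $\Psi(\lambda)\to p'(0+)=\infty$. Choose $\lambda$ with $\Psi(\lambda)\ge2C_0$. Then \eqref{eq:conv} gives $|G(z_0)|\le\varepsilon$, and so $G^*(Z)\le e^{\lambda Z}\varepsilon$.

\step{4} We conclude by interpolation. For every $r>0$,
\[
|H(z)|\le r^{-1}|G(z)-G(z-r)|+r\|h\|_{L^\infty}.
\]
Step 3 and the choice $r=\varepsilon^{1/2}$ (or $r\to0$ if $\varepsilon=0$) prove the first assertion. If $p=x^\alpha$, then $G=c_\alpha\,x^{-\alpha}*(p*h)$ for a constant $c_\alpha$, and $|p*h|\le C\varepsilon$ by \eqref{eq:conv} and Step 3. Hence $|G(z)-G(z-r)|\le Cr^{1-\alpha}\varepsilon$, and we take $r=\varepsilon^{1/(1+\alpha)}$.

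For optimality, let $f=\tilde f+\one_{[T-r,T)}$. Then $\|e\|_{L^\infty}=r$, $|K_\xi(f-\tilde f)|\le Cr^{1+\alpha}$ and $|R|\le CE(T)\le Cr^2$. By \eqref{eq:key}, $\varepsilon\le Cr^{1+\alpha}$ for $r\le1$.
\end{proof}

\subsection{Nonuniqueness}

The counterexamples already occur for the kernel of \cite{HJZ}.

\begin{assumption}\label{as:5}
We have $w=L^{-1}\one_{[0,L]}$, and each $\phi(t,\cdot)$ is a probability density supported in $[0,L]$.
\end{assumption}

\begin{theorem}\label{thm:nonunique}
Let Assumptions \ref{as:1} and \ref{as:5} hold. Suppose that $V$ is $C^1$ near some $\rho_0>0$, with $V(\rho_0)>0$ and $V'(\rho_0)\ne0$. Suppose also that, for some $t_0\in[0,T)$, $\phi$ is Lipschitz near $(t_0,0)$ and $\phi(t_0,0)=0$. Then there are $T'\in(t_0,T]$, a compactly supported Lipschitz function $\bar k\ge0$, and bounded inflows $f,\tilde f\ge0$ such that
\[
g=\tilde g\ \text{ on }[0,T'),\qquad f(t)\ne\tilde f(t)\ \text{ for all }t\in(t_0,T').
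\]
\end{theorem}

\begin{proof}
We prescribe the two characteristics and construct $\bar k$ to fit them. In the first three steps $t_0=0$.

\step{1} Put $v_0=V(\rho_0)$, and let $V^{-1}$ be the local inverse near $\rho_0$. For small $t$ define
\[
\xi(t)=v_0t,\qquad\tilde\xi(t)=\frac{v_0t}{1+t},\qquad d(t)=L\rho_0,\qquad\tilde d(t)=LV^{-1}(\tilde\xi'(t)).
\]
Then $\tilde d\in C^1$, $\tilde d(0)=L\rho_0$ and $\tilde d'(0)\ne0$. Fix $A>2|\tilde d'(0)|/v_0$. For $g\in C([0,T'])$, guided by \eqref{eq:mass}, set
\[
f_g=v_0g,\qquad\tilde f_g=\tilde d'+\tilde\xi'g,\qquad r_g=K_{\tilde\xi}\tilde f_g-K_\xi f_g .
\]
Since $\phi$ is Lipschitz near $(0,0)$ and $\phi(t,0)\le Ct$, for small $T'$ we have
\[
|r_g'(t)|\le C(1+\|g\|)\,t,\qquad|r_g(t)|\le C(1+\|g\|)\,t^2,\qquad|r_{g_1}-r_{g_2}|(t)\le C\|g_1-g_2\|\,t^2 .
\]
Here $\|\cdot\|$ is the maximum norm on $[0,T']$, and $C$ does not depend on $T'$.

\step{2} The iterates of $t\mapsto t/(1+t)$ are $t_n=t/(1+nt)$. Comparison with integrals shows that $\sum_{n\ge0}t_n^2\le t^2+t$ and $\sum_{n\ge0}t_n\,\partial_tt_n\le t+\frac12$. Therefore
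\[
B_g(t)=A+\sum_{n\ge0}r_g(t_n)
\]
is a Lipschitz function, and it satisfies
\begin{equation}\label{eq:cohom}
B_g(t)-B_g\Big(\frac t{1+t}\Big)=r_g(t).
\end{equation}
The affine map $g\mapsto B_g+K_\xi f_g$ on $C([0,T'])$ has Lipschitz constant at most $CT'$, and its values lie within $CT'(1+\|g\|)$ of $A$. For small $T'$ it has a fixed point $g$, and both $g$ and $B_g$ tend uniformly to $A$ as $T'\to0$. Take $T'$ so small that $B_g$, $f:=f_g$ and $\tilde f:=\tilde f_g$ are positive and $f\ne\tilde f$ on $[0,T']$. The last property is possible because $\tilde f(0)-f(0)=\tilde d'(0)$. We also require $v_0T'<L$ and $v_0\int_0^{T'}B_g<L\rho_0$.

\step{3} Define $\bar k(v_0t)=B_g(t)$ for $t\le T'$. Extend $\bar k$ to a nonnegative Lipschitz function that is supported in $[0,L]$ and has integral $L\rho_0$. The fixed point equation and \eqref{eq:cohom} give
\[
g=\bar k(\xi)+K_\xi f=\bar k(\tilde\xi)+K_{\tilde\xi}\tilde f .
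\]
So the functions \eqref{eq:char} built from $(\xi,f)$ and from $(\tilde\xi,\tilde f)$ have the same value $g$ at $x=0$. By \eqref{eq:mass}, their total masses are $d$ and $\tilde d$. They are supported in $[0,L]$, so their averages against $w$ are $d/L$ and $\tilde d/L$. Since $V(d/L)=\xi'$ and $V(\tilde d/L)=\tilde\xi'$, both are solutions of \eqref{eq:model}.

\step{4} For $t_0>0$, carry out the construction with initial time $t_0$, and call the resulting profile $k_0$. Extend $k_0$ to a nonnegative, compactly supported Lipschitz function on $\mathbb R$. Solve
\[
y'(t)=V\Big(\int_0^\infty k_0(x+y(t))w(x)\dd x\Big),\qquad y(t_0)=0,
\]
backward on $[0,t_0]$. Take $\bar k(x)=k_0(x+y(0))$ and $f=\tilde f=0$ on $[0,t_0)$. The solution on this interval is $k_0(x+y(t))$, and it equals $k_0$ at time $t_0$. From there we continue with the two inflows already constructed.
\end{proof}

Call the inflow \emph{identifiable} if, for every compactly supported Lipschitz $\bar k\ge0$ and every $T'\le T$, two bounded nonnegative inflows with the same observation on $[0,T')$ agree a.e.\ on $[0,T')$.

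\begin{corollary}\label{cor:iff}
Let Assumptions \ref{as:1} and \ref{as:5} hold. Suppose that $V$ is not constant, $\Vm>0$, and $V'$ is Lipschitz on $[0,\infty)$.
\begin{itemize}
\item[{\rm(i)}] If $\phi$ is Lipschitz, the inflow is identifiable if and only if $\phi(t,0)>0$ for all $t\in[0,T)$.
\item[{\rm(ii)}] Under Assumption \ref{as:4}, the inflow is identifiable if and only if $p(x)/x\to\infty$ as $x\to0$.
\item[{\rm(iii)}] If $\phi=\gamma(t,x)x^\alpha$, with $\alpha\ge0$ and $\gamma$ as in Assumption \ref{as:4}, the inflow is identifiable if and only if $\alpha<1$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thm:rates}, applied on compact subintervals of $[0,T)$, and Theorem \ref{thm:nonunique}. In (ii), sufficiency is Theorem \ref{thm:cusp}. If $p(x)/x$ does not tend to infinity, then the concave function $p$ is Lipschitz, and (i) applies. Part (iii) follows from (ii) for $0<\alpha<1$ and from (i) otherwise.
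\end{proof}

The ambiguity can persist for all time, with analytic data and the linear speed--density relation.

\begin{example}\label{ex:erlang}
Let $w\equiv1$, $V(\rho)=(1-\rho)_+$, $\phi=xe^{-x}$ and $\bar k=\frac12xe^{-x}$. As long as $a+b<1$, the function $k=(a(t)+b(t)x)e^{-x}$ solves \eqref{eq:model} exactly when
\[
a'=(1-a-b)(b-a),\qquad f=b'+(1-a-b)b,\qquad a(0)=0,\quad b(0)=\tfrac12 .
\]
The observation is $g=a$, and the first equation is invariant under $b\mapsto1-b$. Put $\beta(t)=t/(4(2+t)^2)$ and solve $y'=\beta^2-y^2$ with $y(0)=\frac12$. Then $4\beta<(2+t)^{-1}\le y\le\frac12$. Both choices $b=\frac12\pm\beta$ give the same observation $a=\frac12-y\ge0$. The speeds $y\mp\beta$ are positive, and so are the inflows:
\[
f_\pm=\pm\beta'+(y\mp\beta)\Big(\frac12\pm\beta\Big)\ge\frac9{32(2+t)}-\frac1{8(2+t)}>0 .
\]
Yet $f_+(0)-f_-(0)=\frac18$.

For a given $T$, fix $L>T$ and modify $\phi$ and $\bar k$ on $(T,\infty)$ so that they are smooth, nonnegative and supported in $[0,L]$, with unchanged integrals. Take $w=L^{-1}\one_{[0,L]}$ and $V(\rho)=(1-L\rho)_+$. Since $\xi\le T$, this changes neither $\delta$ nor $g$ on $[0,T]$. The example then satisfies every hypothesis of the theorem of \cite{HJZ} except $\phi(t,0)>0$.
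\end{example}

\section{Concluding remarks}

We have shown that the recovery of the inflow in the generalized bathtub model needs neither a constant kernel nor smooth data. Under Assumptions \ref{as:1} and \ref{as:2}, the cumulative inflow and the observation determine each other with Lipschitz bounds in $L^1$. Jumps of the inflow distribution can destroy the uniform stability of the inflow rate, and we have found the estimates that replace it. The frequency of very short trips decides identifiability, with the threshold at linear vanishing of $\phi$.

Two questions are not settled here. We have no criterion for identifiability when $\phi(t,0)=0$ and $\phi$ is neither Lipschitz nor of the form in Assumption \ref{as:4}. Also, when the jumps of $\phi$ move, we estimate the cumulative inflow in $L^1$ but prove no analogue of \eqref{eq:fq}. It would be useful, in addition, to turn the fixed point formulation into a numerical method with error bounds for nonsmooth data.

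\end{document}
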